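\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Synchronization, triangle groups and entropy]{Synchronization is full measure only for triangle groups, and the entropy function detects it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any real M\"obius transformation $x\mapsto\mu-1/x$, reduced modulo any real $t>0$, gives a one-parameter family of $\alpha$-continued fraction maps. We prove that the endpoint orbits synchronize for almost every $\alpha$ if and only if the transformation and the translation are the standard generators of a triangle group of signature $(m,n,\infty)$. We also prove that, for almost every $\alpha$ in an interval of expanding and mixing maps, the entropy is differentiable at $\alpha$ if and only if the endpoint orbits synchronize. Thus, when the signature in the construction of Calta, Kraaikamp and Schmidt is not integral, the entropy function has unbounded variation. The main tool for the first result is the convergence of the continued fractions at a second place, complex or $p$-adic, of their field of definition.
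\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix real numbers $\mu,\nu\ge0$ with $t=\mu+\nu>0$. For $\alpha\in[0,1]$ put $a=\alpha t$ and $\I_a=[a-t,a)$. For $x\ne0$ in the closure of $\I_a$, let
\[
T_a(x)=\mu-1/x-kt,
\]
where the \emph{digit} $k\in\mathbb Z$ is chosen so that $T_a(x)\in\I_a$. Orbits stop at $0$. Write $\ell_i=T_a^i(a-t)$ and $r_j=T_a^j(a)$. We say that $a$ \emph{synchronizes} if $\ell_i=r_j$ for some $i,j$. We call $(\mu,\nu)$ a \emph{triangle pair} if $\mu=2\cos\pi/m$ and $\nu=2\cos\pi/n$ for integers $m,n\ge2$.

\begin{Thm}\label{t:main}
Lebesgue almost every $a\in(0,t)$ synchronizes if and only if $(\mu,\nu)$ is a triangle pair.
\end{Thm}

Call $a$ \emph{regular} if an iterate of $T_a$ is uniformly expanding and every subinterval of $\I_a$ contains a full cylinder (see \S\ref{ss:words}). Then $T_a$ has a unique absolutely continuous invariant probability measure. Let $h(a)$ be its entropy.

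\begin{Thm}\label{t:entropy}
Let $\mu,\nu<2$, and let $\mathcal A$ be an open interval of regular parameters. For almost every $a\in\mathcal A$, the function $h$ is differentiable at $a$ if and only if $a$ synchronizes.
\end{Thm}

\begin{Cor}\label{c:all}
Let $\mu=2\cos\pi/m$ and $\nu=2\cos\pi/n$ with real $m,n\ge3$. The following are equivalent:
\begin{enumerate}
\item $m$ and $n$ are integers;
\item synchronization is of full measure;
\item $h$ is differentiable almost everywhere on every interval of regular parameters.
\end{enumerate}
When they fail, $h$ has unbounded variation on some interval of regular parameters.
\end{Cor}

Groups that are not discrete can have synchronization relations, so Theorem~\ref{t:main} cannot be proven by excluding such relations.

\begin{Eg}
Let $\mu=\nu=1/\sqrt3$. Then $x\mapsto\mu-1/x$ is elliptic of infinite order. For $a=\mu+\eps$ with $\eps\neq0$ small, $r_1=3\mu\eps/(\mu+\eps)$ and $\ell_1=3\mu\eps/(\mu-\eps)$. Hence $1/r_1-1/\ell_1=t$, and $r_2=\ell_2$.
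\end{Eg}

Section~\ref{s:triangle} treats triangle pairs. For the other pairs we embed $\mathbb Q(\mu,\nu)$ in a second local field, and show in Section~\ref{s:conj} that almost all expansions converge there. Synchronization ties together the limits for the two endpoints. In Section~\ref{s:cusp} we deduce that if one endpoint is a preimage of the pole, then so is the other, with the same derivative. Section~\ref{s:class} shows that this singles out the triangle pairs. Theorem~\ref{t:entropy} is proven in Section~\ref{s:entropy}, independently of Sections~\ref{s:triangle}--\ref{s:class}.

\subsection{Motivation}
Synchronization, or matching, has full measure for Nakada's $\alpha$-continued fractions \cite{CT,KSS}, and it governs their entropy \cite{NN}. Among our families, full measure was proven for $(m,n)=(2,3)$ in \cite{KU,CIT}, and for $m=3$, $n\ge3$ by Calta, Kraaikamp and Schmidt \cite{CKS}. The latter authors expected the same for $m>3$. They asked which deformations have synchronization relations, and in \cite[\S1.2]{CKS2} what ensures full measure. Carminati, Langeveld and Steiner \cite[\S1.2]{CLS} observed that matching always seems to have an algebraic cause. Theorem~\ref{t:main} settles the question of full measure for $\alpha$-deformations of one orientation preserving M\"obius transformation.

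The closest negative result known to us is that of Kraaikamp and Langeveld \cite{KL}. They use congruences to find regions without matching intervals for $(N,\alpha)$-expansions. Maps with $\mu=0$ and real $t$, at an extreme value of $\alpha$, are studied in an equivalent form in \cite{JRR}.

For $(m,n)=(2,3)$, the points of non-differentiability of $h$ were determined in \cite{CIT}. For transversal families of piecewise expanding unimodal maps, which have one critical orbit, non-differentiability of averages was shown in \cite{BS,dLS}. Our maps have two critical orbits, whose contributions can cancel. Theorem~\ref{t:entropy} says that, almost surely, they cancel only by meeting.

Several ideas below are borrowed. The boundary map of Section~\ref{s:conj} follows Furstenberg \cite{F}, and its use at another place follows Margulis superrigidity. Lemma~\ref{l:growth} is a growth lemma of the kind used for billiards. In \S\ref{ss:proof}, Step~3 adapts Ratner's shearing argument \cite{R}, and Step~4 adapts the use of maximal non-synchronizing sets for automata \cite{Kari}.

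\subsection{The basics of our maps}
Let $G\subset\mathrm{PSL}_2(\R)$ be generated by
\[
Ax=x+t,\qquad Cx=\mu-1/x,\qquad Bx=A^{-1}Cx=-\nu-1/x .
\]
Any translation, together with any element of $\mathrm{PSL}_2(\R)$ not fixing $\infty$, can be brought to this form by an affine conjugation and a replacement of $C$ by some $A^kC$. The maps of \cite{CKS} arise from $T_a$ by joining each run of digits $0$ to the next digit. This changes the synchronization set by at most countably many points.

Call $a$ \emph{generic} if it is transcendental over $\mathbb Q(\mu,\nu)$. For such $a$, an equality $ga=g'a$ with $g,g'\in G$ implies $g=g'$. In particular, synchronization is then an identity in $G$. If moreover $T_a$ is expanding, the $\ell_i$ and $r_i$ with $i\ge1$ avoid $0$ and the endpoints, and neither orbit is eventually periodic.

Conjugation by $x\mapsto-x$ exchanges $(\mu,a)$ with $(\nu,t-a)$, up to the choice of which endpoint lies in $\I_a$. Wherever we exhibit non-synchronization, generic endpoint orbits avoid the endpoints. We may therefore exchange $\mu$ and $\nu$ freely. The letters $K$ and $c$ denote positive constants that may change from line to line.

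\subsection{Words and cylinders}\label{ss:words}
Let $\mu,\nu<2$ and $0\le a<t$. Then
\begin{equation}\label{e:move}
Cx\le x-(2-\mu)\ \text{ for }x>0,\qquad Bx\ge x+(2-\nu)\ \text{ for }x<0 .
\end{equation}
So the digit of $x$ determines its sign, and cylinders are intervals. Put $e_k=C^{-1}A^k$. A \emph{word} $w=e_{k_1}\cdots e_{k_n}$ is admissible if the cylinder $\Delta_w$ of points with initial digits $k_1,\dots,k_n$ is non-empty. Then $w$ maps $J_w=T_a^n\Delta_w$ onto $\Delta_w$. The word and its cylinder are \emph{full} if $J_w=\I_a$. The word $e_k$ is full for all large $k$, and every one-sided neighborhood of $0$ in $\I_a$ contains a full cylinder.

Let $\omega(w)=\sup_{J_w}w'$. Let $\kappa_n$ be the maximum, and $S_n$ the sum, of $\omega(w)$ over admissible words of length $n$. We call $T_a$ \emph{expanding} if $\kappa_n\to0$; the decay is then exponential.

\begin{Lem}\label{l:basic}
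Suppose that $T_a$ is expanding.
\begin{enumerate}
\item Admissible words have uniformly bounded distortion.
\item $S_n$ is bounded. For each $\eta>0$ there is $\delta>0$ such that, for large $n$, the words with $|J_w|<\delta$ contribute at most $\eta$ to $S_n$.
\item If $a$ is regular, almost every point lies in arbitrarily small full cylinders.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $|(\log e_k')'|=2|e_k|\le2t$, we have $|(\log w')'|\le2t\sum\kappa_n$. This gives (1).

For $v$ of length $N$, the endpoints of $J_v$ lie in a finite set, so $|J_v|\ge\delta_N>0$. For each $w$, all but at most two admissible extensions $wv$ have $J_{wv}=J_v$. These satisfy $\omega(wv)\le K|\Delta_{wv}|/\delta_N$. The others contribute at most $2\kappa_NS_n$ in total. Thus $S_{n+N}\le2\kappa_NS_n+K/\delta_N$, and (2) follows.

By (2), the cylinders of length $n$ with $|J_w|<\delta$ have total measure at most $K\delta$. So for almost every $x$ there is a $\delta$ such that $x$ lies in infinitely many cylinders with $|J_w|\ge\delta$. A fixed proportion of each of these is covered by a full cylinder. The Lebesgue density theorem gives (3).
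\end{proof}

\section{Synchronization for triangle pairs}\label{s:triangle}

Let $(\mu,\nu)$ be a triangle pair. Then $G$ is a Fuchsian group of signature $(m,n,\infty)$, and $A$ generates the stabilizer of $\infty$. The upper half-plane $\mathbb H$ is tiled by the $G$-images of the ideal polygons $P_C$ and $P_B$ with vertices $C^j\infty$ and $B^j\infty$, a $2$-gon being ignored. The vertical sides of $P_C$ lie over $0$ and $\mu$, and those of $AP_B$ over $\mu$ and $t$. By ergodicity of the geodesic flow, the following gives the ``if'' part of Theorem~\ref{t:main}.

\begin{Prop}
Let $a\in(0,t)\setminus G\infty$. If the vertical geodesic ray ending at $a$ is unbounded in $G\backslash\mathbb H$, then $a$ synchronizes.
\end{Prop}

\begin{proof}
Consider paths of cusps that obey this rule: if the path is at $g\infty$ and $g^{-1}a-kt\in\I_a$, it moves to $g(kt)$. We call $g^{-1}a$ the coordinate of $a$ in the frame $g$. The reduced coordinates along the path starting at $\infty$ are the $\ell_i$. If the first move is to $0$ instead of $t$, they are the $r_j$. It suffices to show that the two paths share a cusp other than $\infty$.

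We claim that each path visits an endpoint of every side crossed by the geodesic from $\infty$ to $a$. By induction, suppose the path is at a vertex of a tile $P$ crossed by the geodesic, but not at an endpoint of the exit side. In a suitable frame this vertex is $\infty$, the tile is $AP_B$ or $P_C$, and the coordinate $y$ lies between its vertical sides.

Let $P=AP_B$, so $\mu<y<t$. If $y\ge a$, the path moves to the neighboring vertex $t$ of $P$. The new coordinate is $\mu+1/(t-y)>y$. If $y<a$, or at the first move of the second path, it moves to $0$. As $Cy,\dots,C^{m-2}y$ lie in $(0,\mu)\subset\I_a$, it then runs around $P_C$ to the other neighboring vertex $\mu$ of $P$. The new coordinate is $t-1/(y-\mu)<y$. Hence the path goes around $P$ in a fixed direction until it reaches the exit side. The case $P=P_C$ is the same, with new coordinates $Cy<y$ and $C^{-1}y>y$. The claim follows.

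By hypothesis there are frames $g$, with $g\infty\ne\infty$, in which the geodesic is an arbitrarily large semicircle. It then crosses the vertical side over some $\mu+kt$ with $|g^{-1}a-\mu-kt|>1/\min(a,t-a)$. Each path visits $g\infty$ or $g(\mu+kt)$. In the second case, the coordinate in the frame $gA^kC$ is $1/(\mu+kt-g^{-1}a)\in\I_a$, so the next cusp is $gA^kC(0)=g\infty$.
\end{proof}

\section{Conjugate expansions near a cusp parameter}\label{s:conj}

In this section and the next, $\mu,\nu<2$ and $(\mu,\nu)$ is not a triangle pair.

\begin{Def}
We call $a_0\in[0,t)$ a \emph{cusp parameter} if $T_{a_0}$ is expanding and $r_j(a_0)=0$ for some $j\ge0$, with $r_1,\dots,r_j\ne\ell_0$.
\end{Def}

Fix such $a_0$ and $j$. Unless stated otherwise, words are admissible for $a_0$.

\subsection{A second place}
One of $\mu^2,\nu^2$ is not an integer, since $0,1,\sqrt2,\sqrt3$ have the form $2\cos\pi/m$. If one of them is irrational, let $\F=\mathbb C$ and choose an embedding $\sigma\colon\mathbb Q(\mu,\nu)\to\F$ that moves it. Otherwise let $\sigma$ be the embedding in a $p$-adic completion $\F$, where $p$ divides a denominator. In both cases $\sigma G$ is unbounded: consider $\sigma A$ in the first, and the traces of $\sigma B$ and $\sigma C$ in the second.

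The group $\sigma G$ preserves no probability measure on $\mathbb P^1(\F)$. Indeed, an unbounded sequence of M\"obius maps has a subsequence converging to a constant off one point. An invariant measure would thus have at most two points in its support. The only finite orbit of $\sigma A$ is $\{\infty\}$, and $\sigma C$ moves $\infty$.

Normalize the absolute value so that multiplication by $z$ scales Haar measure on $\F$ by $|z|^2$. Let $\pi(g)$ be the usual unitary action of $\sigma g$ on $L^2(\mathbb P^1(\F))$. It preserves positivity, and
\begin{equation}\label{e:coef}
\langle\pi(g)1,1\rangle\ge c\,\|\sigma g\|^{-2}.
\end{equation}
Let $Z_n=\|\sum\omega(w)\pi(w)\|$, the sum being over admissible words of length $n$.

\begin{Lem}\label{l:Z}
$Z_n\to0$.
\end{Lem}

\begin{proof}
First, $a_0$ is regular. By expansion, every interval is eventually split between cylinders. At that time it either meets $0$, or a piece of its image ends at $r_0$, and so $j$ steps later at $0$.

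Let $e_k$ and $e_{k+1}$ be full, and put $P=\frac12(\pi(e_k)+\pi(e_{k+1}))$. If $P$ had spectral radius $1$, it would have an approximate eigenvalue of modulus $1$. By uniform convexity, the unit approximate eigenvectors $f_i$ would be approximate eigenvectors of both terms. A weak limit of the densities $|f_i|^2$ would then be $\sigma G$-invariant, because $e_k$ and $e_{k+1}$ generate $G$. Hence $\|P^L\|<1$ for some $L$.

Let $w_n(x)$ be the initial word of $x$ of length $n$. For $f\ge0$ in $L^1(\I_{a_0})$ put
\[
z(f)=\limsup_n\Big\|\int f(x)\,\pi(w_n(x))\,dx\Big\|,\qquad \vartheta=\sup_f\, z(f)\Big/\!\int f\ \le1 .
\]
Let $u$ be full. Let $f$ be the average, over $v\in\{e_k,e_{k+1}\}^L$, of the densities of the images of normalized Lebesgue measure under $uv$. For this $f$, the integral above is $\pi(u)P^L$ times an integral of the same kind with constant density. So $z(f)\le\|P^L\|\vartheta$. By bounded distortion $1_{\Delta_u}\ge c|\Delta_u|f$, with $c$ independent of $u$. Thus
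\[
z(1_{\Delta_u})\le(1-c+c\|P^L\|)\,\vartheta\,|\Delta_u| .
\]
By Lemma~\ref{l:basic}(3), positive combinations of the $1_{\Delta_u}$ are dense among the non-negative functions in $L^1$. Hence $\vartheta=0$. Since $\omega(w)\le K|\Delta_w|/|J_w|$, Lemma~\ref{l:basic}(2) and positivity now give $Z_n\to0$.
\end{proof}

\subsection{Nearby parameters}
Let $U_\eps=[a_0-t,a_0+\eps]$. For any word $w=e_{k_1}\cdots e_{k_n}$, let $\omega_\eps(w)$ be the maximum of $w'$ over those $x\in U_\eps$ for which all $e_{k_i}\cdots e_{k_n}x$ lie in $U_\eps$. Set $\omega_\eps(w)=0$ if there is no such $x$. Define $\kappa_n^\eps$, $S_n^\eps$ and $Z_n^\eps$ with these weights. All three are submultiplicative in $n$; for $Z_n^\eps$ this uses positivity.

As $\eps\downarrow0$ we have $\omega_\eps\downarrow\omega_0$, and $\omega_\eps(w)\le\prod K/(1+k_i^2)$ is summable. An orbit in $U_0$ that visits $r_0$ stops $j$ steps later. So an orbit in $U_0$ with $n+j+1$ steps is a true $T_{a_0}$-orbit for its first $n$ steps. For each $X\in\{\kappa,S,Z\}$ this gives $\lim_{\eps\to0}X^\eps_{n+j+1}\le KX_n$. By Lemmas~\ref{l:basic} and \ref{l:Z}, there are $\eps>0$ and $\lambda<1$ with
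\begin{equation}\label{e:gap}
\kappa_n^\eps\le K\lambda^n,\qquad S_n^\eps Z_n^\eps\le K\lambda^{2n}.
\end{equation}

\begin{Lem}\label{l:regular}
For small $\eps$, every $a\in[a_0,a_0+\eps]$ is regular.
\end{Lem}

\begin{proof}
Expansion follows from \eqref{e:gap}. Fix $N$ with $\kappa_N^\eps\le1/8$. Follow the images of an interval until one meets $0$ or has length at least a small number $\delta$. A splitting produces two pieces, one of which ends at $r_0$. If that piece carries less than a small fixed proportion, depending on $N$, discard it. By bounded distortion, $N$ steps with only such losses double the length. Otherwise keep only that piece. For small $\eps$ and $\delta$, after $j$ more steps it is as close to $0$ as we wish. The next step then more than doubles the original length, even if we keep only the longer piece. So we reach $0$ or length $\delta$.

The points $ue_k(0)$, with $u$ full for $a_0$ and $k$ large, are dense. A finite $\delta/3$-dense set of them consists of preimages of $0$ for all $a>a_0$ close to $a_0$. Hence some image of our interval meets $0$.
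\end{proof}

For $g\in G$, let $\xi[g]\in\mathbb P^1(\F)$ be the direction of a longest column of $\sigma g$. For $x\in\I_a$ with $T_a$-words $w_n$, put $\xi_a(x)=\lim\xi[w_n]$, provided that the limit exists and $\|\sigma w_n\|\to\infty$. Then $\xi_a(x)=\sigma(w_n)\,\xi_a(T_a^nx)$. Extend $\xi_a$ to $\R$ by $\xi_a(y+t)=\xi_a(y)+\sigma(t)$, and write $\xi=\xi_{a_0}$.

\begin{Prop}\label{p:xi}
Let $\eps$ be small and let $a(\cdot)\colon\R\to[a_0,a_0+\eps]$ be measurable.
\begin{enumerate}
\item $\xi_{a(y)}(y)$ exists for almost every $y$. As $\eps\to0$, it tends to $\xi(y)$ in measure on bounded intervals, uniformly in the choice of $a(\cdot)$.
\item $\xi$ takes no value on a set of positive measure. If $\F=\mathbb C$, there is no interval on which $\xi$ agrees almost everywhere with a M\"obius map.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{e:coef}, \eqref{e:gap} and the Cauchy--Schwarz inequality,
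\[
\sum_{|w|=n}\omega_\eps(w)\,\|\sigma w\|^{-1}\le K(S_n^\eps Z_n^\eps)^{1/2}\le K\lambda^n .
\]
Let $d$ be the projective distance. Since $\sigma w$ preserves wedge products,
\[
d(\xi[w],\xi[we_k])\le\frac{K\|\sigma e_k\|}{\|\sigma w\|\,\|\sigma(we_k)\|}\le\frac{K(1+k^2)}{\|\sigma w\|^2}.
\]
Also $d\le1$, and $\sum_k\min((1+k^2)^{-1},s^2)\le Ks$. Therefore
\[
\sum_{|w|=n}\sum_k\omega_\eps(we_k)\,d(\xi[w],\xi[we_k])\le K\lambda^n .
\]
The set of $x\in\I_{a(x)}$ whose $T_{a(x)}$-expansion begins with $w$ has measure at most $K\omega_\eps(w)$. So the limit exists almost everywhere, and its mean distance to $\xi[w_n]$ is at most $K\lambda^n$. For almost every $x$, the first $n$ digits are constant for $a$ near $a_0$. This proves (1).

Suppose a level set of $\xi$ has positive measure. Small full cylinders around a density point show that there are level sets of measure arbitrarily close to $t$ in $\I_{a_0}$. So $\xi$ is almost everywhere constant there. This constant is fixed by $\sigma e_k$ for all large $k$, hence by $\sigma G$, which is impossible.

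If $\xi$ is M\"obius on an interval, then by way of a full cylinder it equals a M\"obius map $g$ on $\I_{a_0}$. Then $\sigma e_k=ge_kg^{-1}$ for large $k$. So $\sigma$ fixes the squared traces $\mu^2$ and $\nu^2$, contrary to its choice.
\end{proof}

\section{Synchronization carries cusps to cusps}\label{s:cusp}

\begin{Prop}\label{p:cusp}
Let $a_0$ be a cusp parameter, with $r_j=0$. Suppose that almost every $a$ in a right neighborhood of $a_0$ synchronizes. Then $\ell_i(a_0)=0$ for some $i$, and $(T_{a_0}^i)'(\ell_0)=(T_{a_0}^j)'(r_0)$.
\end{Prop}

\begin{proof}
Let $a$ be generic and synchronizing. Let $y$ and $\gamma y$ be translates, by multiples of $t$, of some $\ell_i(a)$ and some $r_{i'}(a)$ with $i'\ge1$, where $\gamma\in G$. Synchronization is an identity in $G$, so
\begin{equation}\label{e:tie}
\xi_a(\gamma y)=\sigma(\gamma)\,\xi_a(y)
\end{equation}
whenever either side exists. For $a>a_0$ close to $a_0$ we have $r_j(a)=Ra$ with a fixed $R\in G$, and $CRa\to-\infty$ as $a\downarrow a_0$. By Proposition~\ref{p:xi}, $\xi$ is finite almost everywhere. Note that $\xi_a-\xi$ has period $t$.

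\medskip\noindent
{\bf Case 1.} Suppose that $\ell_i(a_0)=0$, but that the ratio $\beta$ of the first derivative to the second is not $1$. Then $CRa=\beta\,C\ell_i(a)+b$ for $a$ near $a_0$, with $b$ constant. Choose integers $n\to\infty$ with $\beta n\to0$ modulo $1$. Apply \eqref{e:tie} at the points $C\ell_i(a)=y-nt$, with $y$ in a bounded interval. Proposition~\ref{p:xi}(1) gives in the limit
\[
\xi(\beta y+b)=\sigma(\beta)\,\xi(y)+\text{const}\qquad\text{for almost every }y\in\R .
\]
The $\tau$ for which $\xi(\cdot+\tau)-\xi$ is almost everywhere constant form a closed subgroup of $\R$. It contains every $\beta^kt$, so it is $\R$. Thus $\xi$ is a constant plus a continuous homomorphism $\R\to\F$. So $\xi$ is constant, or $\F=\mathbb C$ and $\xi$ is affine. This contradicts Proposition~\ref{p:xi}(2).

\medskip\noindent
{\bf Case 2.} Suppose that the orbit $\ell_i=\ell_i(a_0)$ never meets $0$. Let $w_i$ be the words of $\ell_0$. The interval $J_{w_i}$ has left endpoint $\ell_i$. It is split for infinitely many $i$, and after each splitting the right endpoint is $r_0$. During the next $j$ steps there are two possibilities. Either the interval is split again, in which case its length is bounded below, or its right endpoint reaches $0$. So there is $\delta>0$ such that $CJ_{w_i}\supset[C\ell_i,C\ell_i+4\delta]$ for infinitely many $i$.

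Pass to a subsequence of these $i$ along which $p_i=\ell_{i+1}$ converges, to $p$ say. For $y\in Y=[p+\delta,p+2\delta]$, put $a_i(y)=Aw_{i+1}(y)$. Then $a_i(y)\to a_0$ uniformly, from the right.

For $a=a_i(y)$ and large $i$, the $T_a$-expansion of $a-t$ begins with $w_i$. Indeed, its $T_{a_0}$-expansion does, so we need only $w_s^{-1}(a-t)\ge a-t$ for $1\le s\le i$. This is clear when $\kappa_s\le1$. For the finitely many other $s$ it holds by continuity if $\ell_s>\ell_0$, and because periodic points are repelling if $\ell_s=\ell_0$.

Hence \eqref{e:tie} holds for almost every $y\in Y$, with $a=a_i(y)$ and
\[
\gamma_i(y)=CRAw_{i+1}(y)=b_i-\frac{D_i}{y-p_i},\qquad D_i\to\infty .
\]
Let $y$ be uniformly distributed on $Y$, and write $\gamma_iy=n_it+x_i$ with $n_i\in\mathbb Z$ and $x_i\in\I_{a_0}$. For each $q$, the variables $y$, $x_i$ and $n_i\bmod q$ are asymptotically independent and uniform. By Proposition~\ref{p:xi}(1), applied on each period, the left side of \eqref{e:tie} is
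\[
z_i=n_i\,\sigma(t)+\xi(x_i)+o(1)\qquad\text{in probability.}
\]
If $\F=\mathbb C$, suitable affine images $z_i'$ of the $z_i$ converge in probability to $z=1/(y-p)$. If $\F$ is $p$-adic, put $z_i'=z_i$. Then $(y,z_i')$ converges in law to $(y,z)$, where $z$ is independent of $y$. In both cases $z$ has no atoms.

By \eqref{e:tie}, there are M\"obius maps $g_i$ over $\F$ with $g_iz_i'\to\xi(y)$ in probability. A subsequence of the $g_i$ converges, locally uniformly off one point, to a map $g$ that is M\"obius or constant. So $(y,\xi(y))$ has the law of $(y,gz)$. In the complex case, $\xi$ is M\"obius or constant on $Y$. In the $p$-adic case, $\xi(y)$ is independent of $y$, hence constant. Both contradict Proposition~\ref{p:xi}(2).
\end{proof}

\section{Non-synchronization for all other pairs}\label{s:class}

In this section we prove the following, which completes Theorem~\ref{t:main}. Together with Theorem~\ref{t:entropy}, it also gives Corollary~\ref{c:all}.

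\begin{Thm}\label{t:fail}
If $(\mu,\nu)$ is not a triangle pair, then synchronization fails on a set of positive measure. If also $1\le\max(\mu,\nu)<2$, this set can be taken in an interval of regular parameters.
\end{Thm}

\subsection{An attracted endpoint}\label{ss:attract}
If $\nu\ge2$, let $F=B$. If instead $\nu\le\mu$, $\nu t<1$ and $\nu+t\ge2$, let $F=A^{-1}B$. In both cases $F$ has a fixed point $p\in(-t,-1]$, and $x<Fx<p$ on $[-t,p)$. For small $a$, the interval $[a-t,p)$ is thus invariant, and $T_a=F$ on it.

For each large $k$ there is an interval of small $a$ with $r_1=A^kCa\in(a-t,p)$. If a generic such $a$ synchronizes, then $A^kCA$ is a power of $F$, and so fixes $p$. This is possible for at most one $k$. Theorem~\ref{t:fail} follows in these cases and in the symmetric ones.

In the remaining cases $\mu,\nu<2$. By Lemma~\ref{l:regular}, it suffices to derive a contradiction from the following assumption:

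\smallskip
(H) \emph{For both $(\mu,\nu)$ and $(\nu,\mu)$, the conclusion of Proposition~\ref{p:cusp} holds at every cusp parameter.}

\subsection{An energy for preimages of the pole}
Put $Q_+(x)=x^2-\mu x+1$ and $Q_-(x)=x^2+\nu x+1$. These are positive, $x^2Q_+(Cx)=Q_+(x)$, and $x^2Q_-(Bx)=Q_-(x)$. Let $Q=Q_+$ for $x\ge0$ and $Q=Q_-$ for $x\le0$. Suppose that
\begin{equation}\label{e:safe}
\mu/2<a\le\mu+\nu/2,\qquad a<t .
\end{equation}
With $z=T_ax$, define $D(x)=Q(x)/x^2-Q(z)$. By \eqref{e:move}, there is $q\ge0$ with $z=Cx+qt$ if $x>0$, and $z=Bx-qt$ if $x<0$. Direct calculation gives
\begin{equation}\label{e:drop}
\begin{array}{c|cc}
&q=0&q\ge1\\ \hline
x>0&D=t\max(-z,0)&D\ge t(t+\mu-2z)>0\\
x<0&D=t\max(z,0)&D\ge t(t+\nu+2z)>0 .
\end{array}
\end{equation}
In the metric $dx/Q$, the derivative of $T_a$ is $1+D(x)/Q(z)\ge1$.

Suppose that $r_0$ reaches $0$ through interior points. Then $a$ is a cusp parameter. Indeed, runs of steps with $D=0$ have bounded length, by \eqref{e:move}. Any other step with small $D$ lands near $0$, or near $r_0$ and hence soon near $0$. A step starting near $0$ has large $D$. So $T_a$ is expanding.

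If $T_a^ix=0$, put $N(x)=(T_a^i)'(x)$ and $E(x)=N(x)Q(x)$. Then $E(0)=1$, and
\[
E(x)=E(z)+N(z)D(x)\ge1 .
\]
By (H), $N(\ell_0)=N(r_0)$. Therefore
\begin{equation}\label{e:energy}
E(\ell_0)=E(r_0)+t(\mu-a)N(r_0).
\end{equation}

Write $\mu=2\cos\theta$ and $s_i=\sin i\theta/\sin\theta$. For $i\ge1$ with $i\theta<\pi$, let $x_i=C^{-i}\infty=s_{i-1}/s_i$. These points increase from $x_1=0$, and
\[
N(x_i)=s_i^2,\qquad \mu-x_i=\frac{s_{i+1}}{s_i},\qquad s_is_{i+1}=\frac{\cos\theta-\cos(2i+1)\theta}{2\sin^2\theta}.
\]
Thus $s_i\ge1$ if $x_i\le\mu$, and $s_{i-1}s_i\ge\mu\ge1$ if moreover $i\ge2$. Define $\bar x_i$ and $\bar s_i$ in the same way from $\nu$. The points with $E=1$ are the $x_i$ and $-\bar x_i$ that lie in the interval.

By \eqref{e:energy}, taking $a=x_i\in(\mu,\mu+\nu/2]$ would give $E(\ell_0)<1$. Hence
\begin{equation}\label{e:none}
x_i\notin(\mu,\mu+\nu/2],\qquad\text{and symmetrically}\qquad \bar x_i\notin(\nu,\nu+\mu/2].
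\end{equation}

\subsection{The three remaining cases}\mbox{}

\noindent
{\bf Case 1.} Suppose $\max(\mu,\nu)\ge1$. Label so that $\mu\ge1$ and $\nu\notin[1,\mu)$. Let $j\ge2$ be maximal with $(j+1)\theta\le\pi$, and put $d=s_js_{j+1}$. Then $0\le d<\mu$, and $d=0$ exactly when $\theta=\pi/(j+1)$.

Take $a=x_j$. As $j\theta>\pi/2$, we have $\mu/2<a\le\mu$. Also $a<t$, since $d=\nu=0$ would give a triangle pair. By \eqref{e:energy}, $E(\ell_0)=1+td$.

If $d>0$, consider the last step $x\mapsto z$ in the orbit of $\ell_0$ with $D(x)>0$. Then $E(z)=1$. By \eqref{e:none}, either $z=x_i$ with $i<j$, or $z=-\bar x_i\ge-\nu$. In particular $N(z)\ge1$. From \eqref{e:drop}, the quantity $N(z)D(x)/t$ is at least
\begin{itemize}
\item $s_{i-1}s_i\ge\mu$, if $x<0$ and $q=0$;
\item $t-\nu=\mu$, if $x<0$ and $q\ge1$;
\item $\bar s_{i-1}\bar s_i\ge\nu$, if $x>0$ and $q=0$; here $\nu\ge1$, so $\nu\ge\mu$;
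\item $t+\mu$ or $2s_is_{i+1}\ge2\mu$, according as $z\le0$ or $z>0$, if $x>0$ and $q\ge1$.
\end{itemize}
Each contradicts $d<\mu$. So $d=0$, and $\ell_0=-\nu$ has energy $1$. Then $\nu=\bar x_i$ for some $i$, that is, $\bar s_{i+1}=0$. Thus $(\mu,\nu)$ is a triangle pair, a contradiction.

\medskip\noindent
{\bf Case 2.} Suppose $\nu\le\mu<1$ and $\nu t\ge1$. Put $s=\mu+t$. By \eqref{e:none} applied to $x_2=1/\mu$, we have $\mu s<2$. So $a=1/s$ lies in $(\mu/2,\mu]$. It has $r_1=0$ and $N(r_0)=s^2$.

Put $p=t(2-\nu s)$. Then $0<p\le2t-s=\nu$. Also $ts\ge3t^2/2\ge3\nu t\ge3$. Hence $B\ell_0=p/(ts-1)$ lies in $(0,a)$, and equals $\ell_1$. So $N(\ell_2)=s^2\ell_0^2\ell_1^2=p^2$. Now $p^2\le\nu^2\le\mu s/3<2/3$, while on $\I_a$
\[
Q\le Q_-(\mu/2-t)=1+\mu(\mu+2\nu)/4<3/2 .
\]
Thus $E(\ell_2)<1$, a contradiction.

\medskip\noindent
{\bf Case 3.} Suppose $\nu\le\mu<1$ and $\nu t<1$. By \S\ref{ss:attract} we may assume $\nu+t<2$. We show that $T_0$ is expanding. Then $0$ is a cusp parameter, and (H) fails because $0\notin\I_0$.

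If $\nu=0$, then $T_0'\ge t^{-2}>1$. If $\nu>0$, use the metric $dx/P$, where $P(x)=x^2+(\nu+t)x+1$. It is invariant under $F=A^{-1}B$. Runs of steps with $T_0x=Fx$ have bounded length. At any other step $Fx\ge0$, and the derivative is $P(Fx)/P(T_0x)$. We have $P<1$ on $[-t,0)$. If $Fx\le t/2$, the denominator is at most $1-c$; otherwise the numerator is at least $1+c$. So $T_0$ is expanding. \qed

\section{The entropy function}\label{s:entropy}

In this section we prove Theorem~\ref{t:entropy}. By a \emph{branch} we mean an element of $G$ that agrees with some $T_a^n\circ A^k$, $n\ge0$, on an interval of $\R$.

Let $a_*\in\mathcal A$ be generic. Fix $N$. Near $a_*$, the admissible words of length $N$ do not depend on $a$, and the endpoints of their images are finitely many continuous functions of $a$. Hence the decay of $\kappa_n$, the distortion and the number $\delta_N$ are uniform on a neighborhood $\mathcal N$ of $a_*$, which we shrink as needed.

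\subsection{Good scales}
Call $x\in\R$ \emph{$(\eps,M)$-good} for $a$ if some branch of $T_a$ is defined on $[x-\eps,x+\eps]$ and maps it onto an interval of length at least $1/M$.

\begin{Lem}\label{l:growth}
Let $\kappa=\sup\kappa_n$, over $n\ge0$ and $a\in\mathcal N$. Let $X$ be an interval, and let $a\colon X\to\mathcal N$ be $C^1$, with $|a'|\le1/(2\kappa)$ and $x\in\I_{a(x)}$. If $1\le M\le1/\eps$, the set of $x\in X$ that are not $(\eps,M)$-good for $a(x)$ has measure at most $KM^{-1/4}$. The constant depends only on $\mathcal N$.
\end{Lem}

\begin{proof}
Let $X_w$ be the set of $x$ whose $T_{a(x)}$-expansion begins with $w$. The functions $w^{-1}x-a(x)$ are increasing, so $X_w$ is an interval. In this proof, $\omega(w)$ is the supremum of $w'$ on $w^{-1}X_w$. We claim that
\begin{equation}\label{e:count}
\#\{w:\omega(w)\ge s\}\le K/s .
\end{equation}
For any family of words satisfying such a bound, dyadic summation gives $\sum_{\omega(w)\ge s}(\omega(w)/s)^{\beta}\le K_\beta/s$ for $\beta<1$.

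Take $N$ with $\kappa_N\le1/4$ on $\mathcal N$, and first consider lengths divisible by $N$. Call $w$ large if it is empty or $|w^{-1}X_w|\ge\delta_N/2$. Each $x$ lies in boundedly many $X_w$ with $s\le\omega(w)\le2s$. So the large words satisfy \eqref{e:count}. If $v$ has length $N$ and $X_{wv}$ does not touch an endpoint of $X_w$, then its image has endpoints close to those of $J_v$, and $wv$ is large. Thus each word has at most two extensions of length $N$ that are not large. A large word $u$ is therefore the last large prefix of at most $K(\omega(u)/s)^{1/2}$ words of weight at least $s$. Summing gives \eqref{e:count} for lengths divisible by $N$. Finally, a word $w$ has at most $K(\omega(w)/s)^{2/3}$ extensions of length less than $N$ and weight at least $s$. The claim follows.

Put $s=M\eps$ and $s'=M^{1/2}\eps$. Stop the expansion of $x$ at the first word of weight less than $s$. If this word is $we_k$ and has weight less than $s'$, then $1+k^2\ge c\,\omega(w)/s'$. Such $x$ have total measure at most
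\[
K\sum_{\omega(w)\ge s}(s'\omega(w))^{1/2}\le K(s'/s)^{1/2}=KM^{-1/4}.
\]
By \eqref{e:count}, the points within $2\eps$ of an endpoint of some $X_w$ with $\omega(w)\ge s'$ have measure at most $KM^{-1/2}$. For almost every other $x$, we have $[x-2\eps,x+2\eps]\subset X_w$ with $\omega(w)<s$. The bound on $a'$ then shows that $w^{-1}$ is a branch of $T_{a(x)}$ on $[x-\eps,x+\eps]$. So $x$ is good.
\end{proof}

Call real M\"obius maps $s_1,\dots,s_d$ \emph{jointly good at $x$} if there are $\eps_n\to0$ and branches $H_{i,n}$ on $s_i[x-\eps_n,x+\eps_n]$ such that each $H_{i,n}s_i(x+\eps_n\tau)$ converges to a M\"obius map, uniformly for $|\tau|\le1$.

\begin{Cor}\label{c:good}
Fix $s_1,\dots,s_d\in\mathrm{PSL}_2(\R)$.
\begin{enumerate}
\item Let $a\in\mathcal A$ be generic. In any interval, the proportion of points that are not $(\eps,M)$-good has upper limit at most $KM^{-1/4}$ as $\eps\to0$, where $K$ depends only on $a$. The $s_i$ are jointly good at almost every $x$.
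\item For almost every $a\in\mathcal A$ such that the orbits of the points $s_ia \bmod t$ avoid $0$ and the endpoints, the $s_i$ are jointly good at $x=a$ for $T_a$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1), take $a(\cdot)$ constant and decompose the interval into full cylinders. Then use Fatou's lemma and bounded distortion, and let $M\to\infty$. For (2), work near one such generic parameter, and follow each $s_i$ by a long branch $H_i$. The inverse of $a\mapsto H_is_ia$ then satisfies the hypotheses of Lemma~\ref{l:growth}, and we conclude in the same way. Countably many such neighborhoods suffice.
\end{proof}

\subsection{Increments of the entropy}
View $T_a$ as a map of the circle $\R/t\mathbb Z$, with transfer operator $\mathcal L_a$. Expansion, bounded distortion and $\delta_N>0$ give the Lasota--Yorke inequality \cite{Ry}
\[
\|\mathcal L_a^nf\|_{BV}\le K\lambda^n\|f\|_{BV}+K\|f\|_1,\qquad\lambda<1,
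\]
uniformly on $\mathcal N$. An invariant density of a power of $T_a$ is bounded below on some full cylinder, hence everywhere. So there is a unique invariant density $\rho_a$, it is bounded below, and $\mathcal L_a$ has a spectral gap. Rohlin's formula gives $h(a)=\int\rho_a\log T_a'$.

We have $\|\mathcal L_a-\mathcal L_b\|_{BV\to L^1}\le K|a-b|$. By Keller and Liverani \cite{KeLi}, such closeness and a uniform Lasota--Yorke inequality make a spectral gap locally uniform. That is, with a new $\lambda<1$,
\[
\Big\|\mathcal L_a^nf-\rho_a\!\int f\Big\|_{BV}\le K\lambda^n\|f\|_{BV}\qquad(a\in\mathcal N).
\]
Each $\mathcal L_b^n1(x)$ is continuous at $(b,x)=(a_*,a_*)$, because the endpoint orbits avoid the endpoints. Therefore
\begin{equation}\label{e:rho}
\rho_b(x)\to\rho_{a_*}(a_*)>0\qquad\text{as }(b,x)\to(a_*,a_*).
\end{equation}

Define
\[
u_a(f)=\sum_{n\ge0}\int(\log T_a'-h(a))\,\mathcal L_a^nf ,
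\]
where a density $f$ on $\R$ is first projected to the circle. The series converges uniformly. Hence $u_{a_n}(f_n)\to u_{a_*}(f)$ if $a_n\to a_*$ and $f_n\to f$ in $L^1$ with bounded variation. For a M\"obius map $g$, write $g_*$ for the push-forward of densities, and put
\[
\Phi^a_g(f)=u_a(g_*f)-u_a(f)+\int f\log g' .
\]
Then $\Phi^a_{g_1g_2}(f)=\Phi^a_{g_1}(g_{2*}f)+\Phi^a_{g_2}(f)$. Moreover $\Phi^a_A=0$, and $\Phi^a_C(f)=h(a)\int f$ when $f$ is supported in $\I_a$.

Let $f_b=\rho_b1_{[a,b]}$, with the opposite sign if $b<a$. By invariance of $\rho_b$ we have $\Phi^a_C(\rho_b1_{\I_b})=h(b)$, while $\Phi^a_C(\rho_b1_{\I_a})=h(a)$. Put $R=C$ and $L=CA^{-1}$. Subtracting gives $h(b)-h(a)=\Phi^a_R(f_b)-\Phi^a_L(f_b)$. Suppose now that $\hat R$ and $\hat L$ are obtained by following $R$ and $L$ by branches of $T_a$ defined on the images of $[a,b]$, with $\hat Ra=r_j$ and $\hat La=\ell_i$. Then
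\begin{equation}\label{e:increment}
h(b)-h(a)=\Phi^a_{g}(\hat L_*f_b)+(i-j)\,h(a)\int f_b,\qquad g=\hat R\hat L^{-1}.
\end{equation}

If a generic $a$ synchronizes, we can take $g=\mathrm{id}$. Then \eqref{e:rho} gives
\[
h'(a)=(i-j)\,h(a)\,\rho_a(a).
\]
This proves one direction of Theorem~\ref{t:entropy}; compare the formulas of \cite{NN,CIT}.

\subsection{Symmetries}
Call $g\in\mathrm{PSL}_2(\R)$ a \emph{symmetry} for $a$ on an interval $Y$ if $\Phi_g^a(f)$ is a constant multiple of $\int f$ for $f\in BV$ supported in $Y$. Branches are symmetries. Compositions, inverses and limits of symmetries are symmetries where they are defined.

\begin{Lem}\label{l:sym}
Let $a\in\mathcal A$ be generic.
\begin{enumerate}
\item Non-trivial symmetries on a fixed interval cannot converge to the identity. Consequently, for each $c$ only finitely many $g$ are symmetries between subintervals of $[-t,t]$ of length at least $c$, with $c\le g'\le1/c$ there.
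\item Every symmetry lies in the countable set $\mathcal S=\{g: G\cap g^{-1}Gg\text{ is not abelian}\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that (1) fails. Limits of powers show that the small time maps of a non-zero M\"obius vector field $V$ are symmetries on a subinterval. Differentiating, the distribution $u=u_a$ satisfies $Vu'+V'=\text{const}$ there. So $u$ is a smooth function on some full cylinder, and hence on the interior of $\I_a$. The identity $u-u\circ T_a=\log T_a'-h(a)$ then holds pointwise. It is false at the fixed point of $e_k$ for large $k$. The finiteness statement follows by compactness.

For (2), let $g$ be a symmetry on $Y$. At almost every $x\in Y$ the maps $\mathrm{id}$ and $g$ are jointly good, with branches $H_n$ and $\tilde H_n$. By (1), we may assume that $\tilde H_ngH_n^{-1}$ is constant. Then the elements $H_n^{-1}H_1$ lie in $G\cap g^{-1}Gg$, and they contract an interval to $x$. An abelian group can do this for at most two points $x$. So $g\in\mathcal S$. The set $\mathcal S$ is countable, since $g$ is determined by its conjugation action on two non-commuting elements.
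\end{proof}

\subsection{Differentiability forces synchronization}\label{ss:proof}
Suppose that $h$ is differentiable on a set $\mathcal E\subset\mathcal A$ of positive measure on which there is no synchronization. We may assume that each $a\in\mathcal E$ is transcendental over the field generated by the entries of $\mathcal S$, and satisfies Corollary~\ref{c:good}(2) for all finite subsets of $\mathcal S$. By Egorov's theorem, we may assume that $h'$ is bounded on $\mathcal E$ and that the difference quotients converge uniformly there.

\medskip\noindent
{\bf Step 1: limits are symmetries.} Let $a_n\to a_*$ in $\mathcal E$, and $\eps_n\to0$. Suppose that for $|b-a_n|\le\eps_n$,
\[
h(b)-h(a_n)=\Phi^{a_n}_{g_n}(L_{n*}f_b)+c_n\int f_b ,
\]
with arbitrary constants $c_n$. Suppose also that $L_n(a_n+\eps_n\tau)\to\Lambda(\tau)$ and $g_n\to g$, where $\Lambda$ and $g\Lambda$ are M\"obius maps without a pole in $[-1,1]$. We claim that $g$ is a symmetry for $a_*$ on $\Lambda[-1,1]$.

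Put $b=a_n+\eps_n\tau$ and $\rho=\rho_{a_*}(a_*)$, and divide by $\eps_n$. By \eqref{e:rho} and the continuity of $u$,
\[
h'(a_n)\,\tau=\rho\,\Phi^{a_*}_g(\Lambda_*1_{[0,\tau]})+c_n(\rho\tau+o(1))+o(1).
\]
Taking $\tau=1$ shows that $c_n$ is bounded. So $\Phi^{a_*}_g(\Lambda_*1_{[0,\tau]})$ is linear in $\tau$. Approximation by step functions proves the claim.

\medskip\noindent
{\bf Step 2: a common symmetry.} At each $a\in\mathcal E$, the maps $L$ and $R$ are jointly good. Let $\eps_n$ be the scales, and $L_n$ and $R_n$ their compositions with the branches. By \eqref{e:increment} and Step~1, the maps $g_n=R_nL_n^{-1}$ converge to a symmetry $g$ on a neighborhood of $\lim L_na$. Since $\mathcal S$ is countable, we may shrink $\mathcal E$ so that $g$ and this neighborhood $Y$ are the same for all $a\in\mathcal E$.

Fix a density point $a_*\in\mathcal E$, with its $\eps_n$, $L_n$, $R_n$ and $g_n$. All but finitely many initial portions of $L_n$ and $R_n$ have derivative greater than $1$. So for large $n$, they are given by branches of $T_a$ on $[a_*-\eps_n/2,a_*+\eps_n/2]$, for every $a$ in this interval. Choose a compact interval $X\subset Y$ around $\lim L_na_*$ with $L_n^{-1}X\subset[a_*-\eps_n/4,a_*+\eps_n/4]$. Then
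\begin{equation}\label{e:dense}
\big|\{y\in X: L_n^{-1}y\notin\mathcal E\}\big|\to0 .
\end{equation}

\medskip\noindent
{\bf Step 3: $g_n=g$ for large $n$.} Otherwise, along a subsequence,
\[
g^{-1}g_n(y)=y+\eta_n(V(y)+o(1)),
\]
where $\eta_n\downarrow0$ and $V\ne0$ is a polynomial of degree at most two. Choose a compact interval $X'\subset X$ on which $V$ does not vanish. Fix a small $\delta>0$, and put $\eps=\eta_n/\delta$. Apply Lemma~\ref{l:growth} to $y\mapsto L_n^{-1}y$ on $X'$. With \eqref{e:dense}, this gives an $M$ independent of $\delta$, and for large $n$ a point $y_n\in X'$, such that $a_n=L_n^{-1}y_n$ lies in $\mathcal E$ and $y_n$ is $(\eps,M)$-good for $a_n$. Let $H_n$ be the corresponding branch.

Both $g$ and $H_n$ are symmetries for $a_n$. So at $a_n$ we may replace $(g_n,L_n)$ in \eqref{e:increment} by $(H_ng^{-1}g_nH_n^{-1},H_nL_n)$, changing only the coefficient of $\int f_b$. This is valid when $L_nb$ is within $\eps/2$ of $y_n$. The interval $H_n[y_n-\eps/2,y_n+\eps/2]$ has length at least $c$. By bounded distortion, $H_ng^{-1}g_nH_n^{-1}$ moves its points by amounts between $c\delta$ and $K\delta$. Here $c$ and $K$ do not depend on $\delta$.

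By Step~1, a limit of these maps is a non-trivial symmetry for $a_*$, within $K\delta$ of the identity on an interval of fixed length. Letting $\delta\to0$ contradicts Lemma~\ref{l:sym}(1).

\medskip\noindent
{\bf Step 4: a maximal separated family.} From now on all branches and symmetries are for $a_*$. Say that $s$ and $s'$ \emph{merge} at $x$ if the orbits of $sx$ and $s'x$ avoid $0$ and the endpoints, and $Hs=\tilde Hs'$ for some branches at these points. Say that they are \emph{separated} on an interval if they merge at none of its points.

The maps $\mathrm{id}$ and $g$ are separated on $X$. Otherwise the same branches would work on a subinterval of $X$, for all $a$ near $a_*$. As $g_n=g$, all parameters in its image under $L_n^{-1}$ would synchronize, contrary to \eqref{e:dense}. Pulling back, $L$ and $R$ are separated near $a_*$. Since $R$ is a symmetry to the left of $a_*$ and $R_n=gL_n$, so is $L$.

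Families of symmetries that are pairwise separated on some interval have bounded size. Indeed, take $d$ such maps $s_i$, and shrink the interval so that they have small distortion. By Corollary~\ref{c:good}(1), there is a subinterval that at least $d/2$ of them, followed by branches $H_i$, send onto intervals of length at least $c$. Here $c$ depends only on $a_*$. These maps $H_is_i$ are distinct, and Lemma~\ref{l:sym}(1) applied to their quotients bounds $d$.

Let $s_1,\dots,s_d$ be such a family of maximal size. Modulo $t$, the image of $s_1$ contains a full cylinder. Following $s_1$ by its branch, then by $C$ and a power of $A$, we cover a neighborhood of $a_*$. After changing coordinates, we may thus assume that the family is defined near $a_*$ and that $s_1=\mathrm{id}$. For $i\ge2$, the map $s_i$ is then separated from $R$ to the left of $a_*$, and from $L$ to the right. We show that it is separated from $L$ on both sides.

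The orbit of $s_ia_*$ avoids $0$ by transcendence. It avoids the endpoints too, since otherwise transcendence would give an identity making $s_i$ merge with $s_1$. So $L$ and $s_i$ are jointly good at $a_*$, with branches $H_n$ and $\tilde H_n$. Put $y_n=H_nLa_*$ and $q_n=\tilde H_ns_i(H_nL)^{-1}$. On $(y_n,y_n+c)$, the map $q_n$ is a symmetry and is separated from the identity. By Lemma~\ref{l:sym}(1), we may assume that $q_n=q$ is constant.

The $y_n$ run through infinitely many points of the orbit of $\ell_0$. So $y_n<y_{n'}<y_n+c$ for some $n$ and $n'$. Then $q$ is separated from the identity on both sides of $y_{n'}$. Pulling back, $s_i$ is separated from $L$ on both sides of $a_*$.

Thus $R,L,s_2,\dots,s_d$ are $d+1$ pairwise separated symmetries on a left neighborhood of $a_*$. This contradicts the maximality of $d$, and proves Theorem~\ref{t:entropy}. \qed

\section{Further questions}
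We have not determined the measure of the synchronization set for the pairs of Theorem~\ref{t:fail}, nor treated orientation reversing branches. It would also be interesting to know whether, off the synchronization set, the increments of $h$ satisfy a central limit theorem as in \cite{dLS}.

\end{document}
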